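\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\SO{\mathrm{SO}}
\newcommand\SL{\mathrm{SL}}
\newcommand\Id{\mathrm{Id}}
\newcommand\id{\mathrm{id}}
\newcommand\calA{\mathcal{A}}
\newcommand\calF{\mathcal{F}}
\newcommand\calH{\mathcal{H}}
\newcommand\calR{\mathcal{R}}
\newcommand\dd{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large Ductile fracture by void sheet formation:\\[1.5mm]
$\Gamma$-convergence and the sharp cohesive law}\\[5mm]
Claude. Autonomous unpublished manuscript\\[5mm]
\begin{minipage}[c]{0.8\textwidth}
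We determine the $\Gamma$-limit, for vanishing internal length, of the three-dimensional model of ductile fracture of Fokoua, Conti and Ortiz, which couples an incompressible energy of sublinear growth with a strain-gradient term. The limit is a cohesive surface energy with an explicit power-law density. It is defined on deformations whose gradient is almost everywhere a rotation, and which need not be piecewise rigid. We also find the sharp constant in the known scaling law for a slab under tension.
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

Ductile metals fail through the nucleation, growth and coalescence of voids in a thin layer. In macroscopic models the layer is replaced by a surface carrying a cohesive energy, and it is a basic problem to derive this energy from a theory of the bulk material. Fokoua, Conti and Ortiz \cite{FCO1,FCO2} proposed to do so starting from a deformation theory of strain-gradient plasticity, whose model energy is
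\begin{equation}\label{e:E}
E_\ell(y):=\int_\Omega W(\nabla y)\dd x+\ell\,|D^2y|(\Omega).
\end{equation}
Here $\Omega\subset\R^3$ is the reference configuration and $\ell>0$ is an internal length. Since plastic flow preserves volume, the deformation belongs to
\[
\calA(\Omega):=\{y\in W^{1,1}_{\rm loc}(\Omega;\R^3):\ \nabla y\in BV_{\rm loc},\ \det\nabla y=1\text{ a.e.}\},
\]
a class which allows cavities to open at points. The density $W:\SL(3)\to[0,\infty)$ has sublinear growth. We assume that, for some $p\in(0,1)$,
\begin{equation}\label{e:W}
W\text{ is continuous},\qquad W^{-1}(0)=\SO(3),\qquad\lim_{|F|\to\infty}\frac{W(F)}{|F|^p}=1,
\end{equation}
the standard example being $W(F)=|F|^p-3^{p/2}$.

The main result of \cite{FCO1} concerns a periodic slab of cross-section $L^2$ whose faces are pulled apart by $2\delta$. For small $\ell$, the least energy is bounded above and below by multiples of
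\begin{equation}\label{e:scaling}
L^2\ell^{1-\gamma}\delta^\gamma,\qquad\text{where}\qquad\gamma:=\frac1{2-p}\in\Big(\frac12,1\Big).
\end{equation}
The upper bound is produced by a sheet of voids. Scaling laws of the same type were later obtained for crazing in polymers \cite{CO} and for fractional strain gradients \cite{ACO}. They indicate that $E_\ell$ should behave like a cohesive energy. To our knowledge, however, neither the constant in \eqref{e:scaling} nor the effective energy of a general crack has been identified.

Without the constraint on the determinant, the passage from nonconvex energies with higher-order perturbations to free-discontinuity energies is well understood, especially for scalar functions; see \cite{ABG,AG,BDS,Mor}, and \cite{So,BF} for recent developments. There the upper bound is obtained from a one-dimensional transition across the crack. Such a transition is incompressible only if it is a simple shear, so it cannot open a crack in the present model.

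In this paper we compute the $\Gamma$-limit of \eqref{e:E}. Its domain is
\[
\calR(\Omega):=\Big\{y\in(GSBV(\Omega))^3:\ \nabla y\in\SO(3)\text{ a.e.},\ \int_{J_y}|[y]|^\gamma\dd\calH^2<\infty\Big\},
\]
and we set
\begin{equation}\label{e:F}
\calF(y):=c_p\int_{J_y}|[y]|^\gamma\dd\calH^2,\qquad c_p:=\frac{2^{1-\gamma}}{\gamma^\gamma(1-\gamma)^{1-\gamma}},
\end{equation}
for $y\in\calR(\Omega)$, and $\calF(y):=\infty$ for all other measurable $y:\Omega\to\R^3$.

\begin{theorem}\label{t:main}
Let $\Omega\subset\R^3$ be a bounded, connected, open Lipschitz set and let $W$ satisfy \eqref{e:W}. As $\ell\to0$, the functionals $\ell^{\gamma-1}E_\ell$ $\Gamma$-converge to $\calF$ with respect to convergence in measure. More precisely:
\begin{itemize}
\item[(i)] If $y_\ell\in\calA(\Omega)$ and $\ell^{\gamma-1}E_\ell(y_\ell)$ is bounded, then, up to translations, a subsequence converges in measure.
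\item[(ii)] If $y_\ell\in\calA(\Omega)$ and $y_\ell\to y$ in measure, then $\calF(y)\le\liminf_\ell\ell^{\gamma-1}E_\ell(y_\ell)$.
\item[(iii)] For every $y\in\calR(\Omega)$ there are $y_\ell\in\calA(\Omega)\cap W^{2,1}(\Omega;\R^3)$ such that $y_\ell\to y$ in measure and $\ell^{\gamma-1}E_\ell(y_\ell)\to\calF(y)$.
\end{itemize}
\end{theorem}

The density in \eqref{e:F} is the energy of an optimal shear band. Thus, to leading order, opening a crack by a void sheet costs exactly as much as sliding it by the same amount. We stress that global injectivity is not part of the definition of $\calA(\Omega)$, and accordingly $\calF$ does not penalize interpenetration.

The main difficulty in (iii) is to satisfy $\det\nabla y=1$ near an arbitrary network of cracks, including its junctions, where the strains diverge and have no one-dimensional structure. We construct a \emph{linear} smoothing operator $P$ such that, for every $u$, the matrix $\nabla Pu$ is nilpotent outside a fixed periodic array of holes (Proposition~\ref{p:P}). Composing $\id+Pu$ with a fixed map which opens these holes gives incompressible deformations with bounds linear in $u$. This handles all cracks with a non-optimal constant. The optimal constant comes from a refinement of the void sheets of \cite{FCO1} (Proposition~\ref{p:sheet}).

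A second difficulty lies in the space $\calR(\Omega)$. Maps in this space with $\calH^2(J_y)<\infty$ are piecewise rigid, by the theorem of Chambolle, Giacomini and Ponsiglione \cite{CGP}; see \cite{FS} for a quantitative version in the plane. This fails in $\calR(\Omega)$, where every Lipschitz field of rotations is an approximate gradient (see Section~\ref{s:density}). The density theorem of \cite{CFI1} allows for jump sets of infinite measure, but it is not designed to preserve the constraint on the gradient. We prove density of piecewise rigid maps by means of the following estimate.

\begin{proposition}\label{p:rig}
For every $\eta>0$ there is $C_\eta$ with the following property. If $Q$ is a cube of side $h$ and $y\in\calR(Q)$, there is a rigid motion $a$ such that
\[
|y-a|\le C_\eta\Big(\frac1{h^2}\int_{J_y}|[y]|^\gamma\dd\calH^2\Big)^{1/\gamma}
\]
outside a subset of $Q$ of measure at most $\eta h^3$.
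\end{proposition}

Finally we return to the slab $\R^2\times(-H,H)$. We consider incompressible $y$ such that $y-\id$ is $L$-periodic in $x_1$ and $x_2$, and evaluate $E_\ell$ on one period. The grips are either \emph{sliding}, meaning that $y_3=\pm(H+\delta)$ on $\{x_3=\pm H\}$, or \emph{clamped}, meaning that $y=x\pm\delta e_3$ there.

\begin{theorem}\label{t:slab}
Let $W$ satisfy \eqref{e:W} and fix $L,H,\delta>0$. Then
\[
\lim_{\ell\to0}\frac{\inf E_\ell}{L^2\ell^{1-\gamma}(2\delta)^\gamma}=
\begin{cases}c_p&\text{for clamped grips},\\ 2^{\gamma-1}c_p&\text{for sliding grips}.\end{cases}
\]
Both limits are unchanged if the infimum is restricted to deformations which are smooth and injective outside a discrete set.
\end{theorem}

The second constant is smaller because a void sheet located at a sliding grip has only one interface with the undeformed material.

The paper is organized as follows. Section~\ref{s:lb} contains the proofs of parts (i) and (ii) of Theorem~\ref{t:main}, and Section~\ref{s:density} those of Proposition~\ref{p:rig} and of the density result. Part (iii) is proved in Section~\ref{s:ub}, and Theorem~\ref{t:slab} in Section~\ref{s:slab}.

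\subsection{Notation}

Norms of tensors are Euclidean, $(S)_t$ is the open $t$-neighbourhood of a set $S$, $\osc$ is the essential oscillation, and a rigid motion is a map $x\mapsto Rx+c$ with $R\in\SO(3)$. Cubes have sides parallel to the axes, and $r_q$ is the side of the cube $q$. We use the parameter $\eps:=\ell^\gamma$, so that $\ell^{\gamma-1}E_\ell=\calF_\eps(\cdot\,;\Omega)$ with
\[
\calF_\eps(y;A):=\eps^{p-1}\int_AW(\nabla y)\dd x+\eps|D^2y|(A).
\]
We also write $\mu_y(A):=\int_{A\cap J_y}|[y]|^\gamma\dd\calH^2$, a jump with an infinite trace being counted as infinite.

For $BV$ functions, their traces and their slices we refer to \cite{AFP}. The homeomorphism $\omega(t):=((1+|t|)^\gamma-1)\operatorname{sign}t$ of $\R$ is Lipschitz and $\gamma$-H\"older continuous. By truncation and Poincar\'e's inequality, $\omega(y_i)\in SBV(\Omega)$ for $y\in\calR(\Omega)$. Hence $y$ has finite traces $\calH^2$-a.e.\ on $J_y$ and on $\partial\Omega$, attained in the sense of $L^\gamma$ averages, the boundary trace is in $L^\gamma$, and almost all slices of $y$ are in $SBV$.

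We shall average over the segments $[x,x']$ in a cube $q$. For $f\ge0$, $y\in\calR(q)$ and $w\in BV(q)$, Fubini's theorem and slicing give
\begin{equation}\label{e:seg}
\begin{gathered}
\fint_q\fint_q\fint_{[x,x']}f\le C\fint_qf,\qquad
\fint_q\fint_q\sum_{[x,x']\cap J_y}|[y]|^\gamma\le C\frac{\mu_y(q)}{r_q^2},\\
\fint_q\fint_q\operatorname{Var}(w;[x,x'])\le C\frac{|Dw|(q)}{r_q^2}.
\end{gathered}
\end{equation}
The rigidity estimate of Friesecke, James and M\"uller \cite{FJM} (see \cite{CS} for $s\ne2$) states that, for $s\in(1,\infty)$ and $u\in W^{1,s}(q;\R^3)$,
\begin{equation}\label{e:FJM}
\min_{R\in\SO(3)}\|\nabla u-R\|_{L^s(q)}\le C_s\|\dist(\nabla u,\SO(3))\|_{L^s(q)}.
\end{equation}

\section{Compactness and lower bound}\label{s:lb}

The aim of this section is to prove parts (i) and (ii) of Theorem~\ref{t:main}. The surface energy is obtained by slicing, as in \cite{AG,BDS}. Compactness and the constraint on the gradient follow from a Lipschitz truncation.

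\subsection{One-dimensional estimates}

For a nonnegative $w\in BV(I)$, with $I\subset\R$ open, we set
\[
G_\eps(w;I):=\eps^{p-1}\int_Iw^p\dd t+\eps|Dw|(I).
\]
Since $\int w^p\ge(\sup w)^{p-1}\int w$, the weighted arithmetic-geometric mean inequality gives, for $k>0$,
\begin{equation}\label{e:amgm}
\eps^{p-1}\int_Iw^p\dd t+k\eps\sup_Iw\ge\Big(\frac k2\Big)^{1-\gamma}c_p\Big(\int_Iw\dd t\Big)^\gamma.
\end{equation}
Given $\eta\in(0,1)$, choose $\lambda\ge2$ such that $W(F)\ge(1-\eta)|F|^p$ for $|F|\ge\lambda$. If $y\in\calA(\Omega)$, then $w:=(|\nabla y|-\lambda)_+$ obeys
\begin{equation}\label{e:w}
|\nabla y|\le\lambda+w,\qquad(1-\eta)\Big(\eps^{p-1}\int_Aw^p\dd x+\eps|Dw|(A)\Big)\le\calF_\eps(y;A).
\end{equation}

\begin{lemma}\label{l:1d}
Let $I$ be a bounded open interval and $\eps_k\to0$. Let $u_k\in W^{1,1}(I;\R^3)$ converge a.e.\ to $u$, with $|u_k'|\le\lambda+w_k$ and $G:=\liminf_kG_{\eps_k}(w_k;I)<\infty$. Then $u\in SBV(I;\R^3)$, $|u'|\le\lambda+1$, and $c_p\sum_{J_u}|[u]|^\gamma\le G$.
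\end{lemma}

\begin{proof}
We pass to a subsequence realizing the lower limit. Replacing $w_k$ by $(w_k-1)_+$ and $\lambda$ by $\lambda+1$, we can assume $|\{w_k>0\}|\to0$. We use the lower semicontinuous representative of $w_k$. Fix an interval $I'\subset\subset I$, and let $I_{k,i}$ be the components of $\{w_k>0\}$ which meet $I'$. For large $k$ they are compactly contained in $I$. Therefore $|Dw_k|(I)\ge2\sum_i\sup_{I_{k,i}}w_k$.

Write $u_k'=g_k+h_k$ with $|g_k|\le\lambda$ and $|h_k|\le w_k$, and let $z_{k,i}:=\int_{I_{k,i}}h_k$. By \eqref{e:amgm}, $c_p\sum_i|z_{k,i}|^\gamma\le G+o(1)$. Ordering the terms by decreasing size, we get the summable bound $|z_{k,i}|\le Ci^{-1/\gamma}$. Pick $t_{k,i}\in I_{k,i}\cap I'$. On $I'\cap\{w_k=0\}$ the function $u_k$ coincides with a primitive of $g_k\dd t+\sum_iz_{k,i}\delta_{t_{k,i}}$. Along a subsequence, $g_k$ converges weakly-$*$, and $z_{k,i}$ and $t_{k,i}$ converge for each $i$. Hence $Du=g\dd t+\sum_iz_i\delta_{t_i}$ in $I'$, with $|g|\le\lambda$ and $c_p\sum_i|z_i|^\gamma\le G$. We conclude by subadditivity of $|\cdot|^\gamma$, letting $I'\uparrow I$.
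\end{proof}

\subsection{Lipschitz truncation}

We start with a variant of Campanato's criterion for exponents below one.

\begin{lemma}\label{l:camp}
Let $Q$ be an open cube, $y:Q\to\R^3$ measurable, $\alpha\in(0,1]$ and $S\subset Q$. Assume that $\fint_q\fint_q|y(x)-y(x')|^\alpha\le(Mr_q)^\alpha$ for every open cube $q\subset Q$ which meets $S$. Then $y$ agrees a.e.\ on $S$ with a $C_\alpha M$-Lipschitz map.
\end{lemma}

\begin{proof}
We may assume $S\ne\emptyset$, so that $y\in L^\alpha(Q;\R^3)$. The quantity $\Delta(q,q'):=\fint_q\fint_{q'}|y(x)-y(x')|^\alpha$ satisfies the triangle inequality. Two $L^\alpha$-Lebesgue points $x,x'\in S$ lie in a cube $q_0\subset Q$ of side $r\le2|x-x'|$. Choose nested cubes $q_k\ni x$ of side $2^{-k}r$. Then $\Delta(q_k,q_{k+1})\le8(M2^{-k}r)^\alpha$. Summing, and doing the same for $x'$, we find $|y(x)-y(x')|^\alpha\le C(Mr)^\alpha$. It remains to take a Lipschitz extension.
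\end{proof}

\begin{lemma}\label{l:trunc}
Let $\eps\le1$, $r_Q\le1$, $y\in\calA(Q)$ and $t\ge1$. Then $y$ coincides with a $Ct^{1/p}$-Lipschitz map outside a subset of $Q$ of measure at most $C\calF_\eps(y;Q)/t$.
\end{lemma}

\begin{proof}
Take $w$ as in \eqref{e:w}, with $\eta=1/2$. On a segment $I$ we have $\sup_Iw\le(\fint_Iw^p)^{1/p}+|Dw|(I)$. Since $(1-p)\gamma=1-\gamma$,
\[
\int_Iw\le(\sup_Iw)^{1-p}\int_Iw^p\le|I|\Big(\fint_Iw^p\Big)^{1/p}+G_\eps(w;I)^{1/\gamma}.
\]
As $p<\gamma$, for a.e.\ segment $I=[x,x']$ in a cube $q\subset Q$ it follows that
\[
|y(x)-y(x')|^p\le Cr_q^p\Big(1+\fint_Iw^p+r_q^{-\gamma}G_\eps(w;I)\Big).
\]
By \eqref{e:seg} and \eqref{e:w}, the average of the right-hand side is at most $Cr_q^p(1+\calF_\eps(y;q)/|q|)$. We apply Lemma~\ref{l:camp} to the complement of the union of all cubes with $\calF_\eps(y;q)>t|q|$. The measure of this union is estimated by Vitali's covering lemma.
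\end{proof}

\subsection{$\Gamma$-liminf}

\begin{proof}[Proof of Theorem~\ref{t:main}(i) and (ii)]
We work along a sequence $\eps\to0$ for which $\calF_\eps(y_\eps;\Omega)$ has a finite limit $\calF_0$.

{\bf Step 1. Compactness.}
Let $Q\subset\Omega$ be a cube with $r_Q\le1$, and let $c_\eps^Q$ be a componentwise median of $y_\eps$ on $Q$. For large $t$, Lemma~\ref{l:trunc} shows that $y_\eps-c^Q_\eps$ agrees, outside a set of measure $C/t$, with an element of a compact subset of $C(\overline Q;\R^3)$ which is independent of $\eps$. So $y_\eps-c_\eps^Q$ is precompact in measure on $Q$. If two cubes overlap, the difference of their medians is therefore bounded. Since $\Omega$ is connected, (i) follows by a diagonal argument.

{\bf Step 2. The surface energy.}
Let now $y_\eps\to y$, without loss of generality a.e. Fix an open set $A\subset\Omega$ and $\xi\in S^2$. By \eqref{e:w} and Fatou's lemma, Lemma~\ref{l:1d} applies on a.e.\ line parallel to $\xi$. The slices $y^\xi_x$ of $y|_A$ are thus in $SBV$ on each interval, with derivative bounded by $\lambda+1$, and
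\[
(1-\eta)c_p\int_{\xi^\perp}\sum|[y^\xi_x]|^\gamma\dd\calH^2(x)\le\liminf_{\eps\to0}\calF_\eps(y_\eps;A).
\]
By the slicing theory of \cite[Section~3.11]{AFP}, the truncations of $\omega(y_i)$ are in $SBV(\Omega)$ with uniformly bounded variation. Hence $\omega(y_i)\in SBV(\Omega)$ and $y\in(GSBV(\Omega))^3$. Letting $\eta\to0$, we obtain
\[
c_p\int_{A\cap J_y}|[y]|^\gamma|\nu_y\cdot\xi|\dd\calH^2\le\liminf_{\eps\to0}\calF_\eps(y_\eps;A).
\]
The right-hand side is superadditive on disjoint open sets. Taking the supremum locally over a dense sequence of directions, as in \cite[Proposition~1.16]{Br}, gives $c_p\mu_y(\Omega)\le\calF_0$.

{\bf Step 3. The constraint.}
We may assume that the measures $\calF_\eps(y_\eps;\cdot)$ converge weakly-$*$ to $\mu$. At a.e.\ $x_0$ the map $y$ is approximately differentiable and $\mu(B_r(x_0))=O(r^3)$. Let $Q:=(-\frac12,\frac12)^3$ and $y_{\eps,r}(x):=(y_\eps(x_0+rx)-y(x_0))/r$. A change of variables yields
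\[
\calF_{\eps r^{-\gamma}}(y_{\eps,r};Q)=r^{-2-\gamma}\calF_\eps(y_\eps;x_0+rQ).
\]
Since $\gamma<1$, there is a diagonal sequence $u_k$ which converges in measure to $x\mapsto\nabla y(x_0)x$ and has $\calF_{\eps_k}(u_k;Q)\to0$ for some $\eps_k\to0$. By Lemma~\ref{l:trunc} with $t=1$, $u_k$ agrees with a $C$-Lipschitz map $\tilde u_k$ outside a set of vanishing measure. By \eqref{e:W}, $\dist(\nabla\tilde u_k,\SO(3))\to0$ in measure, hence in $L^2$. Then \eqref{e:FJM} gives $\nabla y(x_0)\in\SO(3)$.
\end{proof}

\section{Rigidity and density}\label{s:density}

In this section we study the space $\calR(\Omega)$. We first illustrate its size by a construction in the spirit of \cite{Al}. Let $R:[0,1]^3\to\SO(3)$ be Lipschitz and $y_0:=\id$. On each dyadic cube of side $2^{-k}$ and centre $x_q$ set $y_k(x):=y_{k-1}(x_q)+R(x_q)(x-x_q)$. Then $y_k-y_{k-1}$ is of order $4^{-k}$, has gradient of order $2^{-k}$, and jumps on a set of area $C2^k$. As $\gamma>1/2$, the sequence converges in the $BV$ norm to a map $y\in\calR((0,1)^3)$ with $\nabla y=R$.

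\subsection{The rigidity estimate}

The inequality $\gamma>1/2$ is also what makes the next proof work. Its last step adapts an argument with segments and a simplex used in the linear setting in \cite{CCF}.

\begin{proof}[Proof of Proposition~\ref{p:rig}]
By scaling, $Q=(0,1)^3$. Set $s:=\mu_y(Q)^{1/\gamma}$, $m(q):=r_q^{-2-\gamma}\mu_y(q)$, and $j(x,x'):=\sum_{[x,x']\cap J_y}|[y]|^\gamma$. For a.e.\ pair of points,
\begin{equation}\label{e:short}
|y(x)-y(x')|\le|x-x'|+j(x,x')^{1/\gamma}.
\end{equation}
Hence \eqref{e:seg} gives, for all cubes $q\subset Q$,
\begin{equation}\label{e:poinc}
\fint_q\fint_q|y(x)-y(x')|^\gamma\le Cr_q^\gamma(1+m(q)).
\end{equation}
By Chebyshev's inequality this proves the claim, with $a$ a translation, when $s$ is bounded below. We can therefore assume $s\le s_0(\eta)<1$.

{\bf Step 1. We show that for every cube $q\subset Q$ there is $R_q\in\SO(3)$ with}
\begin{equation}\label{e:rough}
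\fint_q|\nabla y-R_q|\dd x\le Cm(q).
\end{equation}
The statement is scale invariant, so let $r_q=1$. Let $B$ be the union of the open subcubes $q'$ with $m(q')>1$, and let $\beta:=3/(2+\gamma)>1$. By Vitali's lemma there are disjoint such cubes, of sides $r_i$, with
\[
|B|\le C\sum_ir_i^3\le C\Big(\sum_ir_i^{2+\gamma}\Big)^\beta\le Cm(q)^\beta.
\]
By \eqref{e:poinc} and Lemma~\ref{l:camp}, $y$ agrees outside $B$ with a $C$-Lipschitz map, whose gradient equals $\nabla y$ a.e.\ there. Then \eqref{e:FJM} gives $\|\nabla y-R_q\|_{L^\beta(q)}\le C|B|^{1/\beta}\le Cm(q)$.

If $s=0$ the proposition follows at once, so we assume $s>0$. Composing with a rotation, we also assume $R_Q=\Id$.

{\bf Step 2. A quadratic estimate away from the large cracks.}
Choose $N$ with $s\le2^{-N}<2s$, and let $\Lambda\ge1$. Let $E$ be the union of the dyadic cubes with $\mu_y(q)>\Lambda s^\gamma r_q^2$. The maximal ones satisfy $\sum r_q^2\le1/\Lambda$. Hence the pairs $(x,x')$ whose segment meets $E$ form a set of measure at most $C/\Lambda$.

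Denote by $m_k(x)$ and $R_k(x)$ the values of $m(q)$ and $R_q$ for the dyadic cube $q\ni x$ of side $2^{-k}$. By \eqref{e:rough}, $|R_{k+1}-R_k|\le Cm_k$. Moreover $\int_Qm_k\le s^\gamma2^{k(\gamma-1)}$, and $m_k\le\Lambda s^\gamma2^{k\gamma}$ outside $E$. Since $\gamma>1/2$,
\[
\|R_N-\Id\|_{L^2(Q\setminus E)}\le C\Lambda^{1/2}s^\gamma\sum_{k<N}2^{k(\gamma-1/2)}\le C(\Lambda s)^{1/2}.
\]
Rotations are bounded, so that $\int_Q|\nabla y-R_N|^2\le C\int_Qm_N\le Cs$. Altogether,
\begin{equation}\label{e:quad}
\int_{Q\setminus E}|\nabla y-\Id|^2\dd x\le C\Lambda s.
\end{equation}

{\bf Step 3. Conclusion.}
Let $\eta'>0$. In this step $C$ may depend on $\eta'$. By \eqref{e:seg} and \eqref{e:quad}, all pairs $(x,x')$ outside a set of measure $\eta'$ satisfy
\[
\int_{[x,x']}|\nabla y-\Id|^2+j(x,x')^{1/\gamma}\le Cs.
\]
We call such pairs good. For $R\in\SO(3)$ and $|\xi|=1$ one has $\xi\cdot R\xi=1-\frac12|R\xi-\xi|^2$. Integrating this along the segment gives a lower bound on $|y(x)-y(x')|$, and \eqref{e:short} gives an upper bound. For good pairs we thus have
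\begin{equation}\label{e:good}
\big||y(x)-y(x')|-|x-x'|\big|\le Cs,\qquad|y(x)-y(x')-(x-x')|\le Cs^{1/2}.
\end{equation}
If $\eta'$ is small in terms of $\eta$, Fubini's theorem provides points $x_0,\dots,x_3$, within distance $1/10$ of $0,e_1,e_2,e_3$, which form good pairs with each other and with every $x$ outside a set of measure $\eta$. Define a matrix $F$ by $F(x_i-x_0)=y(x_i)-y(x_0)$. Polarization of the first inequality in \eqref{e:good} gives, for those $x$,
\[
|F^TF-\Id|\le Cs,\qquad|F^T(y(x)-y(x_0))-(x-x_0)|\le Cs.
\]
By the second inequality, $\det F>0$ if $s_0$ is small. So $|F-R|\le Cs$ for some $R\in\SO(3)$, and we take $a(x):=y(x_0)+R(x-x_0)$.
\end{proof}

\subsection{Density of piecewise rigid maps}

We call $v:\R^3\to\R^3$ \emph{polyhedral} if there is a finite union $\Sigma_0$ of compact polygons outside which $v$ coincides locally with one of finitely many rigid motions.

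\begin{proposition}\label{p:density}
For every $y\in\calR(\Omega)$ there are polyhedral maps $v_k$ such that $v_k\to y$ in measure on $\Omega$ and $\limsup_k\mu_{v_k}(\overline\Omega)\le\mu_y(\Omega)$.
\end{proposition}

\begin{proof}
We extend $y$ by the identity. It then belongs to $\calR(Q)$ for every cube $Q$, and $\mu_y$ is a finite measure on $\overline\Omega$. Fix $\eta\in(0,1)$.

{\bf Step 1. Flattening the main part of the jump set.}
For $x_0\in J_y\cap\Omega$ let $y_{x_0}(x):=x-x_0+y^\pm(x_0)$ on $\{\pm(x-x_0)\cdot\nu_y(x_0)>0\}$. For $x_0\in J_y\cap\partial\Omega$ we use the inner trace on both half-spaces, so that $y_{x_0}$ is a translation. For $\mu_y$-a.e.\ $x_0$, as $r\to0$,
\[
\frac{\mu_y(B_r(x_0))}{\pi r^2}\to|[y](x_0)|^\gamma>0,\qquad\frac1{r^3}\int_{\Omega\cap B_r(x_0)}|y-y_{x_0}|^\gamma\dd x\to0.
\]
By Fubini's theorem there are arbitrarily small open balls $B$ centred at $x_0$ such that $\calH^2(\partial B\cap(J_y\cup\partial\Omega))=0$ and
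\[
|B|+\int_{\Omega\cap\partial B}|y-y_{x_0}|^\gamma\dd\calH^2\le\eta\mu_y(B),\qquad\mu_{y_{x_0}}(B)\le(1+\eta)\mu_y(B\cap\Omega).
\]
By the Vitali--Besicovitch theorem, finitely many of them, $B_i$, have disjoint closures and cover $\overline\Omega$ up to $\mu_y$-measure $\eta$. Let $u:=y_{x_i}$ on $B_i$ and $u:=y$ elsewhere. With $Z:=\overline\Omega\setminus\bigcup_iB_i$ we have
\[
|\{u\ne y\}|+\mu_u(Z)\le C_y\eta,\qquad\mu_u\Big(\bigcup_iB_i\Big)\le(1+\eta)\mu_y(\Omega).
\]

{\bf Step 2. Discretization of the rest.}
Consider the closed cubes $q$ of a grid of size $h$ which meet $\overline\Omega$, and let $q^*$ be the concentric open cube of side $3h$. If $q\subset B_i$ for some $i$, we call $q$ inner and set $v_h:=u$ on $q$. Otherwise we set $v_h:=a_q$ on $q$. Here $a_q$ is a rigid motion given by Proposition~\ref{p:rig}, with
\[
|u-a_q|\le Cs_q,\qquad s_q:=(h^{-2}\mu_u(q^*))^{1/\gamma},
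\]
on $q^*$ outside a set of measure $h^3/4$. On the remaining cubes $v_h:=\id$. The map $v_h$ is polyhedral. At a.e.\ point $u$ is approximately continuous and $s_q\to0$ for the cubes containing it. Therefore $v_h\to u$ a.e.\ in $\Omega$ along any sequence $h\to0$.

Two affine maps which differ by at most $t$ on a subset of $q^*$ of measure $h^3/4$ differ by at most $Ct$ on $q^*$. Hence $|[v_h]|\le C(s_q+s_{q'})$ on a face between two non-inner cubes $q,q'$. If $q$ is not inner and $q'$ is, then $|[v_h]|\le Cs_q$, unless $q'$ meets the disc on which $u$ jumps in $B_i$. In that case $u$ is a translation on at least half of $q'$, and $|[v_h]|\le Cs_q+|[y](x_i)|$. This occurs only within distance $Ch$ of the boundary circles of the discs, hence for $O(1/h)$ faces.

The cubes $q^*$ have bounded overlap, and those with $q$ not inner lie in any given neighbourhood of $Z$ for small $h$. Summing over the faces we get
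\[
\limsup_{h\to0}\mu_{v_h}(\overline\Omega)\le\mu_u\Big(\bigcup_iB_i\Big)+C\mu_u(Z)\le\mu_y(\Omega)+C_y\eta.
\]
A diagonal argument concludes the proof.
\end{proof}

\section{Incompressible constructions}\label{s:ub}

In this section we prove the upper bound. All maps we construct are smooth outside a discrete set. Near it they are bounded and obey $|\nabla^ky|\le Cr^{-k}$ for $k=1,2$, where $r$ is the distance to that set. In three dimensions such maps belong to $W^{2,1}_{\rm loc}$. We denote by $\calA_*(U)$ the class of those with $\det\nabla y=1$ in $U$. Throughout the section $b:=(1,1,1)$ and
\[
K:=\{x\in\R^3:x_m\in\Z\text{ for some }m\},\qquad K':=\{x'\in\R^2:x_1\in\Z\text{ or }x_2\in\Z\}.
\]
We repeatedly use the identity $\det\nabla(\id+fb)=1+\partial_bf$ for scalar $f$.

\subsection{Cavitation maps}

A \emph{cavitation map} of an open unit cube $Q$ is a smooth embedding $X:Q\setminus\{o\}\to Q$, for some $o\in Q$, which is the identity near $\partial Q$ and satisfies $|\nabla^kX|\le C|x-o|^{-k}$ for $k=1,2$. The next lemma pushes all the material close to $\partial Q$, and provides a map $\id+fb$ which restores its volume. We use radial cavitation, as in \cite{Ba}, and Moser's theorem \cite{Mos}: if $J>0$ and $J-1\in C_c^\infty(Q)$ has integral zero, there is a smooth diffeomorphism $\Psi$ of $Q$, equal to the identity near $\partial Q$, with $J(\Psi)\det\nabla\Psi=1$.

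\begin{lemma}\label{l:cav}
Let $Q=(0,1)^3$ and $0<\kappa<1/100$. There are a cavitation map $X$ of $Q$ with values in $(K)_\kappa$ and functions $f,\psi\in C_c^\infty((0,\frac18)^3)$, $\psi\ge0$, such that $\rho:=1+\psi$ satisfies
\[
\rho(X)\det\nabla X=1,\qquad1+\partial_bf=\rho\quad\text{on }Q\cap(K)_{3\kappa}.
\]
\end{lemma}

\begin{proof}
Let $o$ be the centre of $Q$ and $\frac12-\kappa<r_0<r_1<\frac12$. Let $\|\cdot\|$ be the $\ell^{2n}$ norm, with $n$ so large that $V:=\{\|x-o\|\le r_0\}$ contains $[\kappa,1-\kappa]^3$. Choose a smooth function $R$ with $R'>0$ on $(0,\infty)$, $R(r)^3=r_0^3+r^3$ near $0$, and $R(r)=r$ for $r\ge r_1$. Then
\[
X_0(x):=o+R(\|x-o\|)\frac{x-o}{\|x-o\|}
\]
is a cavitation map onto $Q\setminus V$, with unit determinant near $o$. Choose $\psi\ge0$ supported in $(0,\frac1{16})^3\cap\{\|x-o\|>r_1\}$, with $\int\psi=|V|$. The function $J:=\rho(X_0)\det\nabla X_0$ is smooth and positive, equals $1$ near $o$ and near $\partial Q$, and has integral $1$. We set $X:=X_0\circ\Psi$, with $\Psi$ from Moser's theorem.

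Finally let $f(x):=\int_0^{1/16}\psi(x-sb)\dd s$. Then $\partial_bf(x)=\psi(x)-\psi(x-b/16)$, and the last term vanishes on $(K)_{3\kappa}$.
\end{proof}

\subsection{General crack networks}

The following operator is the main tool of this section.

\begin{proposition}\label{p:P}
There are $\kappa\in(0,1/100)$, $d_0>0$ and a linear operator $P:L^\infty_{\rm loc}(\R^3;\R^3)\to C^\infty(\R^3;\R^3)$ such that, for every $u$:
\begin{itemize}
\item[(a)] $Pu(x)$ depends only on $u|_{B_{d_0}(x)}$, and $|Pu(x)-u(x)|+|\nabla^kPu(x)|\le C_k\osc(u;B_{d_0}(x))$ for $k\ge1$ and a.e.\ $x$;
\item[(b)] $\nabla Pu=0$ on $\Z^3+[0,\frac18]^3$;
\item[(c)] $\det(\Id+\nabla Pu)=1$ on $(K)_{3\kappa}$.
\end{itemize}
Moreover, there is a smooth $\Z^3$-periodic function $t_0$ with $\partial_bt_0=-1$ on $(K)_{3\kappa}$.
\end{proposition}

\begin{proof}
Let $b_1:=b$, $b_2:=(1,2,3)$, $b_3:=(1,3,6)$. All minors, of every order, of the matrix with these columns are nonzero.

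{\bf Step 1. Three families of walls.}
Let $\hat x_m\in\R^2$ be obtained from $x$ by deleting $x_m$. We proceed in the order $j=3,2,1$, starting with $\kappa_3:=1/10$. For each $m\in\{1,2,3\}$ we construct
\[
g^j_m(x)=x_m-\tfrac j4-\phi(\hat x_m),
\]
with $\phi=\phi^j_m$ smooth, $\Z^2$-periodic and $|\phi|\le\kappa_j/2$, such that
\begin{equation}\label{e:walls}
\begin{aligned}
\partial_{b_j}g^j_m&=0&&\text{for $\hat x_m$ near }K',\\
\partial_{b_i}g^j_m&=0&&\text{for $\hat x_m$ near }\{(\tfrac i4,0),(0,\tfrac i4)\}+\Z^2,\quad1\le i<j.
\end{aligned}
\end{equation}
Near $(\frac i4,0)$ and $(0,\frac i4)$ these are two independent linear equations for $\nabla\phi$, and near the origin there is one. Near each of these points we take an affine solution vanishing at the point. We extend its values to a smooth periodic function on each line of $K'$, as small as we like. The first condition in \eqref{e:walls} is a transport equation for $\phi$ whose direction is transversal to all lines of $K'$. We solve it near each line with these data. By uniqueness the solutions agree with the affine functions near the chosen points, in particular near the vertices. A cut-off outside a thin neighbourhood of $K'$ gives $\phi$.

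We then choose $\kappa_{j-1}\le\kappa_j$ so small that, for all $m$, the conditions \eqref{e:walls} hold within distance $2\kappa_{j-1}$ of the respective sets. At the end we set $\kappa:=\kappa_0/20$.

{\bf Step 2. The operator.}
Let $S_j:\R\to\R$ be smooth, with $S_j(t+1)=S_j(t)+1$ and $S_j'$ supported in $\Z+[-\kappa_j/2,\kappa_j/2]$. Define $\pi^j:\R^3\to\R^3$ by $\pi^j_m:=S_j(g^j_m)$. Then $\pi^j-\id$ is periodic, and
\begin{equation}\label{e:slabs}
\nabla\pi^j_m(x)\ne0\quad\Longrightarrow\quad\dist(x_m,\tfrac j4+\Z)\le\kappa_j.
\end{equation}
Let $x\in(K)_{3\kappa}$ and $\nabla\pi^j_m(x)\ne0$. A coordinate other than $x_m$ is within $3\kappa$ of $\Z$, so that $\partial_{b_j}\pi^j_m(x)=0$. If also $\nabla\pi^i(x)\ne0$ for some $i<j$, the third coordinate is within $\kappa_i$ of $\frac i4+\Z$, so that $\partial_{b_i}\pi^j_m(x)=0$. We have shown that, on $(K)_{3\kappa}$,
\begin{equation}\label{e:tri}
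i\le j\ \text{ and }\ \nabla\pi^i(x)\ne0\quad\Longrightarrow\quad\partial_{b_i}\pi^j(x)=0.
\end{equation}
Fix a mollifier $\varphi$, write $u=\sum_ju_jb_j$, and set
\[
Pu:=\sum_{j=1}^3\big((u_j*\varphi)\circ\pi^j\big)\,b_j.
\]
Property (a) is clear, and (b) follows from \eqref{e:slabs}. In the basis $(b_j)$, the entry $(j,i)$ of $\nabla Pu(x)$ is a linear function of $\partial_{b_i}\pi^j(x)$. The rows with $\nabla\pi^j(x)=0$ vanish. By \eqref{e:tri}, the principal submatrix on the remaining indices is strictly triangular. This proves (c). Finally, $t_0(x):=\pi^1_1(x)-x_1$ has the required properties.
\end{proof}

We now fill an arbitrary crack network with voids. It is important that the constant $C_0$ below depends neither on the network nor on the deformation.

\begin{proposition}\label{p:foam}
Let $\Sigma$ be a compact subset of a finite union of planes and spheres, and let $U\supset\Sigma$ be open. Let $v:U\setminus\Sigma\to\R^3$ be smooth and bounded, with $\nabla v=e^B$ for a traceless matrix field $B$ which is bounded together with each of its derivatives. Set $o_v(x):=\lim_{r\to0}\osc(v;B_r(x))$. Then there are $M>0$ and, for small $\eps$, maps $y_\eps\in\calA_*(U)$ such that $y_\eps=v$ outside $(\Sigma)_{M\eps}$ and
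\[
\limsup_{\eps\to0}\calF_\eps(y_\eps;\Omega\cap(\Sigma)_{M\eps})\le C_0\int_{\Sigma\cap\overline\Omega}(o_v^p+o_v)\dd\calH^2,
\]
where $C_0$ depends only on $W$.
\end{proposition}

\begin{proof}
We take $X,f,\rho$ from Lemma~\ref{l:cav}, with the $\kappa$ of Proposition~\ref{p:P}, and extend $X-\id$, $f$ and $\rho$ periodically. Let $\Phi:=\id+fb$. Since $\nabla Pu$ vanishes on the support of $f$,
\begin{equation}\label{e:key}
\det\nabla(\Phi+Pu)=\rho\quad\text{on }(K)_{3\kappa}\quad\text{for every }u.
\end{equation}
We enlarge $d_0$ so that it exceeds $2$, $\sup|fb|$ and $\sup|t_0b|$. Set $V(x):=v(\eps x)/\eps$ and $d(x):=\dist(x,\Sigma/\eps)$. Let $\Lambda\ge10d_0$, to be fixed below. We work in $\{d<6\Lambda\}$ with $\eps$ small. Bounds denoted by $C_v$ or $O(\cdot)$ may depend on $v$, but not on $\eps$ or $\Lambda$.

{\bf Step 1. An approximate solution.}
For $A\in\SL(3)$ let
\[
\mathcal Y(x,A):=A\Phi(x)+A\,P(A^{-1}V-\id)(x).
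\]
By \eqref{e:key}, $\det\nabla_x\mathcal Y=\rho$ on $(K)_{3\kappa}$. With $u_A:=A^{-1}V-\id$ we can write
\begin{equation}\label{e:frozen}
\mathcal Y(\cdot,A)-V=A(\Phi-\id)+A(Pu_A-u_A).
\end{equation}
By Proposition~\ref{p:P}(a), each derivative of this expression in $(x,A)$ is bounded by $C_v$ if $d(x)>d_0$ and $A$ lies in a fixed compact set. For $A=\nabla V(x)$ the oscillation of $u_A$ on $B_{d_0}(x)$ is $O(\eps)$. Taylor's formula then gives
\begin{equation}\label{e:end}
\mathcal Y(x,\nabla V(x))=V(\Phi(x))+O(\eps)\qquad\text{if }d(x)>d_0.
\end{equation}
By interpolation, the gradient of this error is $O(\eps^{1/2})$ on $\{d>2d_0\}$.

Let $\chi_1$ be a cut-off equal to $0$ on $\{d\le\Lambda\}$ and to $1$ on $\{d\ge2\Lambda\}$. Let $\chi_2$ be equal to $0$ on $\{d\le3\Lambda\}$ and to $1$ on $\{d\ge4\Lambda\}$. We may assume $0\le\chi_i\le1$ and $|\nabla^k\chi_i|\le C_k/\Lambda$ for $k\ge1$. Define
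\[
A(x):=e^{\chi_1(x)B(\eps x)},\qquad Y(x):=(1-\chi_2(x))\,\mathcal Y(x,A(x))+\chi_2(x)V(\Phi(x)).
\]
On $\{d>d_0\}$ each derivative of $Y$ is bounded by $C_v$. On $(K)_{3\kappa}$ we have $\det\nabla Y=\rho$ if $d<\Lambda$ or $d>4\Lambda$. In between, the bound $|\nabla A|\le C_v(\Lambda^{-1}+\eps)$ and \eqref{e:end} give
\[
|\det\nabla Y-\rho|\le C_v(\Lambda^{-1}+\eps^{1/2})\quad\text{on }(K)_{3\kappa}.
\]

{\bf Step 2. Correction of the determinant.}
Let $J:=\det\nabla Y$ and $e:=\chi_0(J-\rho)$, where $\chi_0$ is a periodic cut-off supported in $(K)_{3\kappa}$ and equal to $1$ on $(K)_{2\kappa}$. The function
\[
E(x):=\int_{t_0(x)}^0e(x+sb)\dd s
\]
satisfies $\partial_bE=e$ on $(K)_{3\kappa}$, because $\partial_bt_0=-1$ there. We fix $\Lambda$ so large that $|e|\le1/2$ and $|E|<\kappa/4$ for small $\eps$. Then $J\ge1/2$ on $(K)_{2\kappa}$. For $x\in(K)_\kappa$ there is thus a unique $t(x)\in(-\kappa/2,\kappa/2)$ with
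\[
\int_0^{t(x)}J(x+sb)\dd s=-E(x).
\]
The function $t$ is smooth, has derivatives bounded by $C_v$, and vanishes unless $\Lambda-d_0\le d\le4\Lambda+d_0$. Differentiating in the direction $b$ gives
\[
J(x+t(x)b)\,(1+\partial_bt(x))=J(x)-e(x)=\rho(x).
\]
This means that $Y\circ(\id+tb)$ has determinant $\rho$ on $(K)_\kappa$. Consequently
\[
\hat y:=Y\circ(\id+tb)\circ X
\]
has determinant $1$. We use this map in the closed cells of $\Z^3$ which meet $\{d\le5\Lambda\}$, and set $\hat y:=V$ elsewhere. Near the interface we have $t=0$ and $X=\Phi=\id$, so the two definitions agree. Let $y_\eps(x):=\eps\hat y(x/\eps)$ and $M:=6\Lambda$.

{\bf Step 3. Estimate of the energy.}
In each cell $q$ we have $|\nabla^k\hat y|\le M_qr^{-k}$ for $k=1,2$, where $r$ is the distance to the singular point of $X$. Since $W(F)\le C(1+|F|^p)$,
\[
\calF_\eps(y_\eps;\eps q)\le C\eps^2\big(\eps^p+(\eps M_q)^p+\eps M_q\big).
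\]
The number of cells meeting $\{d<M\}$ is at most a constant times $\eps^{-2}$. If $d>d_0$ on $q$, then $M_q\le C_v$, so the total contribution of these cells tends to zero. On the other cells $\hat y=(\Phi+P(V-\id))\circ X$. There $\eps M_q\le C(\eps+o_q)$ with a universal $C$, where $o_q:=\osc(v;(\eps q)_{d_0\eps})$.

Let $\varphi\ge0$ be continuous with $\varphi>o_v^p+o_v$ on $\Sigma\cap\overline\Omega$. By compactness, for small $\eps$ we have $o_q^p+o_q\le\varphi$ on each of the latter cells $\eps q$ that meets $\Omega$. The upper limit of the energy is therefore at most
\[
C\limsup_{\eps\to0}\frac1\eps\int_{(\Sigma)_{2d_0\eps}}\varphi\dd x\le4Cd_0\int_\Sigma\varphi\dd\calH^2.
\]
Since $o_v$ is upper semicontinuous, taking the infimum over $\varphi$ concludes the proof.
\end{proof}

\subsection{Optimal void sheets}

We next construct a flat void sheet which has the energy of a shear band. In the deformed configuration the band becomes a honeycomb whose walls are parallel to the opening, so that shearing them does not change volume.

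\begin{proposition}\label{p:sheet}
Let $\nu\in S^2$, $z\in\R^3$ with $z\cdot\nu\ne0$, and $\eta>0$. Let $\zeta\in C_c^\infty(\nu^\perp;[0,1])$ have support $S$, and extend it to $\R^3$ so that $\partial_z\zeta=0$. Then there are $M>0$ and $y_\eps\in\calA_*(\R^3)$ such that $y_\eps=\id+\zeta z\chi_{\{x\cdot\nu>0\}}$ outside $(S)_{M\eps}$ and
\[
\limsup_{\eps\to0}\calF_\eps(y_\eps;(S)_{M\eps})\le(1+\eta)^2c_p|z|^\gamma\calH^2(S).
\]
\end{proposition}

\begin{proof}
We shall only use the rotation invariant bound $W(F)\le(1+\eta)|F|^p+C_\eta$, so we may assume $\nu=e_3$. We write $x=(x',x_3)$. The shear $A:=\Id+(z/z_3-b)\otimes e_3$ preserves volume and the third coordinate, fixes $\{x_3=0\}$, and maps $b$ to $z/z_3$.

Fix a smooth nondecreasing $\vartheta$, equal to $0$ on $(-\infty,-\frac12]$ and to $1$ on $[\frac12,\infty)$, with $\vartheta'$ even, $\vartheta'(0)>0$ and $\int|\vartheta''|\le2+\eta$. By Jensen's inequality, $\int(\vartheta')^p\le1$. The parameters $\kappa,\tau\in(0,1/100)$ will be chosen in Step~2.

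{\bf Step 1. The wall.}
Let $\beta\in C_c^\infty((-1,1))$ be odd, with $|\beta|\le1$, $\beta'\le1$, and $\beta(t)=t$ for $|t|\le\frac12$. Let $\beta_\kappa$ be the $1$-periodic extension of $\kappa\beta(\cdot/\kappa)$. Let $\chi$ be an even $1$-periodic cut-off, equal to $1$ on $(\Z)_{2\kappa}$ and supported in $(\Z)_{3\kappa}$, with $|\chi'|\le C/\kappa$. Define
\[
\phi(x'):=\chi(x_1-x_2)\beta_{8\kappa}(x_1)+(1-\chi(x_1-x_2))\big(\beta_\kappa(x_1)+\beta_\kappa(x_2)\big),
\]
and set $g(x):=x_3-\phi(x')$ and $\theta:=\vartheta(g/\tau)$. The function $\phi$ is odd and periodic, vanishes outside $(K')_{8\kappa}$, and obeys $|\phi|\le8\kappa$ and $|\nabla\phi|\le C$. The factor $\chi(x_1-x_2)$ is constant along $b$. Where it differs from $1$, at most one of $x_1,x_2$ is in $(\Z)_\kappa$. If it is nonzero and $x'\in(K')_{\kappa/2}$, then $x_1\in(\Z)_{4\kappa}$. It follows that
\begin{equation}\label{e:theta}
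\partial_b\theta\ge0\ \text{ everywhere},\qquad\partial_b\theta=0\ \text{ if }x'\in(K')_{\kappa/2}.
\end{equation}
Let $Q:=(0,1)^2\times(-\frac12,\frac12)$, with centre $o$. In $\overline Q$, the function $\partial_b\theta$ vanishes outside the compact set
\[
Z:=\{x:\ x'\in[\tfrac\kappa2,1-\tfrac\kappa2]^2,\ |g(x)|\le\tfrac\tau2\}\subset Q.
\]

{\bf Step 2. A void containing $Z$.}
Let $X_\tau$ be a radial cavitation map onto $Q\setminus\overline B_\tau(o)$, equal to the identity outside $B_{2\tau}(o)$ and with unit determinant near $o$. We obtain it by rescaling one fixed map. It preserves the sign of $g$, since $g=x_3$ on $B_{2\tau}(o)$.

In the coordinates $(x',g)$, consider the vector field $(x'-o',0)$, multiplied by a cut-off which is compactly supported in $Q$ and equals $1$ on $Z$. Let $D$ be its flow at a large time. Then $g\circ D=g$ and $Z\subset D(B_\tau(o))$. The image of the cavitation map $X:=D\circ X_\tau$ therefore has positive distance from $Z$. There is a smooth function $\rho>0$ on $Q$, equal to $1$ near $\partial Q$, with $\rho(X)\det\nabla X=1$. Indeed, this holds for $X_\tau$, with a function equal to $1$ near $\overline B_\tau(o)$, and $D$ is a diffeomorphism of $Q$.

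The function $\Theta:=\theta\circ X=\theta\circ X_\tau$ does not depend on $D$. We claim that, if first $\kappa$ and then $\tau$ are chosen small, $\tilde\Theta:=\Theta\circ A^{-1}$ satisfies
\begin{equation}\label{e:Theta}
\int_{AQ}|\nabla\tilde\Theta|^p\dd x\le(1+\eta)\tau^{1-p},\qquad\int_{AQ}|\nabla^2\tilde\Theta|\dd x\le(1+\eta)\frac2\tau.
\end{equation}
By scaling, the ball $B_{2\tau}(o)$ contributes at most $C\tau^{3-p}$ and $C\tau$ to these integrals. The region over $(K')_{8\kappa}$ contributes at most $C\kappa\tau^{1-p}$ and $C\kappa/\tau+C_\kappa$. Elsewhere $\tilde\Theta=\vartheta(x_3/\tau)$, which gives at most $\tau^{1-p}$ and $(2+\eta)/\tau$. Here $C$ depends only on $A$ and $\vartheta$, so the claim follows. From now on $\kappa$ and $\tau$ are fixed.

{\bf Step 3. Construction of the sheet.}
Choose $\alpha>0$ such that $\alpha^{1-p}|z|^p+2|z|/\alpha=c_p|z|^\gamma$, which is the minimum of the left-hand side. Let
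\[
\sigma:=\alpha\eps/\tau,\qquad m(x):=\sigma^{-1}z_3\,\zeta(\sigma Ax).
\]
Then $\partial_bm=0$, and each derivative of $m$ is bounded uniformly in $\eps$.

Consider the cells $Q+k$ with $k\in\Z^2\times\{0\}$. Those within distance $1$ of $S/\sigma$ are called active, and the others within distance $10$ are called rim cells. In the active cells we define $X$ and $\rho$ by translating the objects of Step~2. In the rim cells we translate those of Lemma~\ref{l:cav}, with parameter $\kappa/2$, and let $f_{\rm rim}$ be the sum of the corresponding functions $f$. Elsewhere $X:=\id$ and $\rho:=1$. In both types of cells, $\partial_b\theta=0$ on the image of $X$.

Let $\psi:=\rho-1$ in the active cells and $\psi:=0$ elsewhere. Set
\begin{gather*}
T(x):=\int_\R\psi(x+sb)\dd s,\qquad f(x):=\int_{-\infty}^0\psi(x+sb)\dd s-T(x)\theta(x)+f_{\rm rim}(x),\\
Y:=\id+(f+m\theta)b.
\end{gather*}
The function $f$ and each of its derivatives are bounded uniformly in $\eps$, and $f$ vanishes outside the active and rim cells. We have
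\begin{equation}\label{e:detY}
\det\nabla Y=1+\psi+\partial_bf_{\rm rim}+(m-T)\partial_b\theta.
\end{equation}
In the layer $\{|x_3|\le\frac12\}$, both $m$ and $T$ vanish outside the active and rim cells. So the last term vanishes on the image of $X$, and $\det\nabla Y=\rho$ there. Thus $\hat y:=Y\circ X$ belongs to $\calA_*(\R^3)$, and so does
\begin{equation}\label{e:rescale}
y_\eps(x):=\sigma A\,\hat y(A^{-1}x/\sigma).
\end{equation}
This map has the required form outside $(S)_{M\eps}$, for a suitable $M$.

{\bf Step 4. Estimate of the energy.}
Let $\tilde y:=A\hat y\circ A^{-1}$. In the active cells, sheared by $A$, we have
\[
|\nabla^k\tilde y|\le\frac{|z|}\sigma|\nabla^k\tilde\Theta|+Cr^{-k},\qquad k=1,2,
\]
where $r$ is the distance to the singular point and $C$ is independent of $\eps$. By \eqref{e:Theta} and the choice of $\sigma$, the energy of $y_\eps$ in one such cell is at most
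\[
\sigma^2\Big[(1+\eta)^2\Big(\alpha^{1-p}|z|^p+\frac{2|z|}\alpha\Big)+C\eps^p\Big].
\]
There are $\sigma^{-2}(\calH^2(S)+o(1))$ active cells. In the rim cells $m=0$, and in the rest of $(S)_{M\eps}$ the derivatives of $y_\eps$ are bounded. These regions contribute $O(\eps^p)$.
\end{proof}

\subsection{$\Gamma$-limsup}

We cover most of the faces of a polyhedral map by small pieces on which the traces are frozen, as is done in \cite[Sections~3 and~4]{CFI2} for unconstrained energies. On these pieces the jump is moved to a parallel plane, so that the two constructions above never overlap.

\begin{proof}[Proof of Theorem~\ref{t:main}(iii)]
Let $\calF''$ be the $\Gamma$-upper limit of $\calF_\eps(\cdot\,;\Omega)$, computed over restrictions of maps in $\calA_*(\R^3)$. It is lower semicontinuous for convergence in measure. In view of (ii) and Proposition~\ref{p:density}, it suffices to prove $\calF''(v)\le c_p\mu_v(\overline\Omega)$ for polyhedral $v$. Let $\Sigma_0$ be the associated union of polygons, and fix $\eta\in(0,1)$. In this proof $C_v$ is independent of $\eta$.

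{\bf Step 1. Freezing the traces.}
There are finitely many disjoint closed balls $B_i$, of radius less than $\eta$ and with centres $x_i\in\Sigma_0\cap\overline\Omega$, which cover $\Sigma_0\cap\overline\Omega$ up to area $\eta$ and are such that $D_i:=B_i\cap\Sigma_0$ is an equatorial disc. Let $\nu_i$ be its normal and $h_i(x):=(x-x_i)\cdot\nu_i$. Choose $z_i$ with $|z_i-[v](x_i)|\le\eta$ and $z_i\cdot\nu_i\ne0$. Define
\[
u:=x-x_i+v^-(x_i)+z_i\chi_{\{h_i>0\}}\ \text{ in }B_i,\qquad u:=v\ \text{ elsewhere}.
\]
Then $|u-v|\le3\eta$. Take smaller concentric open discs $D_i'$ with $\sum_i\calH^2(D_i\setminus D_i')\le\eta$. Take cut-offs $\zeta_i$, supported in the relative interior of $D_i$ and equal to $1$ on $D_i'$, and extend them so that $\partial_{z_i}\zeta_i=0$. For small $t>0$ let
\[
u_t:=u+\sum_i\zeta_iz_i\chi_{\{-t<h_i<0\}},\qquad\Sigma:=\Big(\Sigma_0\setminus\bigcup_iD_i'\Big)\cup\bigcup_i\partial B_i.
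\]
We fix $t_*$ so small that, for $t\le t_*$, the $i$-th added term is supported in the interior of $B_i$. The map $u_t$ has no jump on $D_i'$. It is smooth outside $\Sigma$ and the sets $S_i^t:=\operatorname{supp}\zeta_i\cap\{h_i=-t\}$. Its gradient is $e^B$, where locally $B$ is either a constant skew-symmetric matrix or the nilpotent matrix $z_i\otimes\nabla\zeta_i$.

{\bf Step 2. Insertion of the voids.}
We apply Proposition~\ref{p:foam} to $u_{t_*}$ on a small neighbourhood of $\Sigma$, and Proposition~\ref{p:sheet} to each $(\nu_i,z_i,\zeta_i)$. We may use the same $M$ in all cases, since enlarging it adds energy $O(\eps^p)$. Let $t:=3M\eps$. For small $\eps$, the sets $(\Sigma)_{M\eps}$ and $(S_i^t)_{M\eps}$ have disjoint closures. Near the first, $u_t=u_{t_*}$. Near the others, $u_t$ is the outer map of Proposition~\ref{p:sheet}, up to translations. We replace $u_t$ on these sets by the corresponding constructions, and obtain $y_\eps\in\calA_*(\R^3)$ with $y_\eps\to u$ in measure.

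Outside these sets $y_\eps$ is locally rigid, except in a region of volume $O(\eps)$ in which its derivatives are bounded. That region has energy $O(\eps^p)$. The spheres $\partial B_i$ have total area at most $4\calH^2(\Sigma_0)$, and $o_{u_{t_*}}\le3\eta$ a.e.\ on them. The rest of $\Sigma\cap\overline\Omega$ has area at most $2\eta$, and $o_{u_{t_*}}\le C_v$ there. Therefore
\begin{align*}
\calF''(u)&\le(1+\eta)^2c_p\sum_i|z_i|^\gamma\calH^2(D_i)+C_0C_v\eta^p\\
&\le c_p\,\mu_v\big((\overline\Omega)_\eta\big)+C_v\eta^p.
\end{align*}
Letting $\eta\to0$ and using the lower semicontinuity of $\calF''$ concludes the proof.
\end{proof}

\section{The slab under tension}\label{s:slab}

In this section we compute the constants in the scaling law \eqref{e:scaling}.

\begin{proof}[Proof of Theorem~\ref{t:slab}]
{\bf Step 1. Lower bounds.}
Let $y_\eps$ be admissible, with $\calF_\eps(y_\eps)$ bounded. Take $\eta$ and $\lambda$ as in \eqref{e:w}. The function $w:=(\partial_3y_{\eps,3}-\lambda)_+$ also satisfies the second inequality there. By \eqref{e:W},
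\[
F_{33}-1\le\eta+C_\eta W(F)+(F_{33}-\lambda)_+\qquad\text{for }F\in\SL(3).
\]
Moreover $\int W(\nabla y_\eps)\to0$. On all vertical lines, except for a set of vanishing area, we thus have $\int w\ge2\delta-2H\eta-o(1)$ and $\inf w=0$. In particular $|Dw|\ge\sup w$ on these lines. The bound for sliding grips follows from \eqref{e:amgm} with $k=1$, letting $\eps\to0$ and then $\eta\to0$.

For clamped grips, the traces of $\nabla y_\eps\in BV$ on the two faces have first columns $e_1,e_2$ and determinant $1$. So $\partial_3y_{\eps,3}$ has trace $1$, and $w$ has trace $0$. Then $|Dw|\ge2\sup w$ on a.e.\ vertical line, and we can take $k=2$.

{\bf Step 2. Upper bound for clamped grips.}
We use the construction of Proposition~\ref{p:sheet} with $z=2\delta e_3$, $\zeta=1$, and all cells active. We change $\sigma$ by a factor $1+o(1)$ so that $L/\sigma$ is an integer. The map $y_\eps-\delta e_3$ is admissible, and its energy is at most $(1+\eta)^2c_p(2\delta)^\gamma L^2+o(1)$.

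For small $\eps$ the constant $m=2\delta/\sigma$ exceeds $\sup T$. By \eqref{e:theta} and \eqref{e:detY}, the map $Y$ is then strictly increasing on each line parallel to $b$, and it preserves these lines. So $Y$ is a diffeomorphism, and $Y\circ X$ is injective.

{\bf Step 3. Upper bound for sliding grips.}
We shall use the upper half of the periodic sheet of Step~2, with $\sigma$ chosen for $z=4\delta e_3$ and with $m$ a large parameter. For this we need $y_3$ to be constant on the mid-plane.

Let $h$ be a smooth $\Z^2$-periodic function with mean zero and $|h|\le\frac14$. Let $\Delta^{-1}h$ be the periodic solution of Poisson's equation, and fix $\chi\in C_c^\infty((-1,1))$ equal to $1$ on $[-\frac12,\frac12]$. We denote by $\Psi[h]$ the time-one flow of the divergence-free field
\[
(x',s)\mapsto\big(-\chi'(s)\nabla\Delta^{-1}h(x'),\ \chi(s)h(x')\big).
\]
It preserves volume, is the identity for $|s|\ge1$, and maps $(x',s)$ to $(x',s+h(x'))$ for $|s|\le\frac14$.

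Introduce the coordinate $s(x):=\int_{\phi(x')}^{x_3}\rho(x',r)\dd r$, so that $\dd x'\dd s=\rho\dd x$. Recall that $Y_3=x_3+f+m\vartheta(g/\tau)$, with $\vartheta(0)=\frac12$ and $\vartheta'(0)>0$. By the implicit function theorem, for bounded $c$ and large $m$ the set $\{Y_3=\frac m2+c\}$ is a graph $s=h_{m,c}(x')$, with $h_{m,c}=O(1/m)$ in every $C^k$. The function $h_{m,c}$ is strictly increasing in $c$, and has the sign of $c$ if $|c|>1+\sup|f|$. So there is a unique $c_m$, bounded and continuous in $m$, for which it has mean zero.

Let $\Psi_m$ be the map $\Psi[h_{m,c_m}]$ acting in the coordinates $(x',s)$. It preserves $\rho\dd x$, maps $\{g>0\}$ onto $\{Y_3>\frac m2+c_m\}$, and satisfies $\Psi_m=\id+O(1/m)$ in every $C^k$. The map $\Psi[\phi]$, acting in the coordinates $(x',x_3)$, sends $\{x_3>0\}$ onto $\{g>0\}$. On $\{x_3>0\}$ we define the injective map
\[
\hat y:=Y\circ\Psi_m\circ X\circ\Psi[\phi].
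\]
For large $m$ the image of $\Psi_m\circ X$ still avoids the translates of $Z$, so that $\det\nabla\hat y=1$. Since $X$ preserves the sign of $g$, we have $\hat y_3=\frac m2+c_m$ on $\{x_3=0\}$. Also $\hat y=x+mb$ for $x_3\ge C$. By continuity we can choose $m=4\delta/\sigma+O(1)$ such that $\sigma(\frac m2-c_m)=2\delta$. We rescale as in \eqref{e:rescale} and translate the plane $\{x_3=0\}$ to the lower face. Up to an additive constant, the resulting map satisfies the sliding conditions.

Finally, $Y\circ\Psi_m-\id-m\theta b$ is bounded in $C^2$. The function $\Theta\circ\Psi[\phi]$ equals $\Theta$ in the translates of $B_{2\tau}(o)$ and $\vartheta(x_3/\tau)$ outside them. Since $\vartheta'$ is even, for small $\tau$ it satisfies \eqref{e:Theta} on the upper half of the cell with both right-hand sides halved. Step~4 of the proof of Proposition~\ref{p:sheet} then bounds the energy by
\[
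\tfrac12(1+\eta)^2c_p(4\delta)^\gamma L^2+o(1)=(1+\eta)^2\,2^{\gamma-1}c_p(2\delta)^\gamma L^2+o(1).
\]
Since $\eta$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
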